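# A short proof of the multilinear Hörmander theorem with a Lorentz–Sobolev condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grafakos and Park proved a multilinear Hörmander multiplier theorem for symbols that lie locally in $L_s^{mn/s,1}$, where $mn/2<s<mn$. We give a short proof that treats all exponents at once. It uses only Plancherel's theorem, Hölder's inequality, and the classical maximal and Littlewood–Paley inequalities. The same argument gives a larger range of exponents, which is optimal up to its boundary.

## 1. Introduction

Let $m\ge2$, $N=mn$ and $N/2<s<N$, and put
$$a=s/N\in(1/2,1).$$
For $\sigma\in L^\infty(\mathbb R^N)$ and Schwartz functions $f_1,\dots,f_m$ on $\mathbb R^n$, let
$$T_\sigma\vec f(x)=\int_{\mathbb R^N}\sigma(\xi)\prod_{j=1}^m\widehat{f_j}(\xi_j)\,e^{2\pi \mathrm i\,x\cdot(\xi_1+\dots+\xi_m)}\,d\xi .$$
Fix a smooth $\psi$ supported in $\{1/2\le|\xi|\le2\}$ with $\sum_{k\in\mathbb Z}\psi(2^{-k}\xi)=1$ for $\xi\ne0$. Set
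$$\sigma_k=\sigma(2^k\cdot)\,\psi,\qquad A=\sup_k\|\sigma_k\|_{L_s^{N/s,1}}=\sup_k\big\|(I-\Delta)^{s/2}\sigma_k\big\|_{L^{1/a,1}},$$
where
$$\|g\|_{L^{1/a,1}}=\int_0^\infty t^ag^*(t)\,\frac{dt}t=\frac1a\int_0^\infty|\{|g|>\lambda\}|^a\,d\lambda .$$
For $0<p_1,\dots,p_m<\infty$ and $1/p=\sum_{j=1}^m1/p_j$, we study the estimate
$$\|T_\sigma\vec f\|_p\le CA\prod_{j=1}^m\|f_j\|_{p_j}, \tag{1}$$
with $C$ independent of $\sigma$ and $\vec f$.

### Known results

Multilinear Hörmander theorems with Sobolev conditions go back to Tomita [14] and Grafakos–Si [9]. The Lorentz–Sobolev condition was introduced in the linear case by Grafakos and Slavíková [10].

Grafakos and Park [8, Theorem 1.1] proved (1) when $(1/p_1,\dots,1/p_m)$ lies in the convex hull of
$$\mathcal Q=(0,a)^m\qquad\text{and}\qquad\mathcal P=\{r\in(0,\infty)^m:r_1+\dots+r_m<1\}.$$
(Positivity of the coordinates in $\mathcal P$ is implicit in [8]; see Figure 1 and §3.2 there.) They left open the exponents outside this hull. I know of no other proof of their theorem.

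Lee et al. [11] for $u=2$, and Chen, He, Lu, Park and Zhang [2] for $1<u\le2$, treated symbols that lie locally in $L^u_s$ with $s>N/u$. For $1<p_j<\infty$ they proved boundedness when
$$\sum_j(1/p_j-1/u)_+<1-1/u+(s-N/u)/n.$$
These results exclude the critical case $u=N/s$ considered here.

### What is new

**Theorem 1.** *Estimate (1) holds whenever*
$$d:=\sum_{j=1}^m\Big(\frac1{p_j}-a\Big)_+<1-a. \tag{2}$$

This contains the Grafakos–Park theorem. Indeed, $d$ is a convex function of $(1/p_1,\dots,1/p_m)$, and it vanishes on $\mathcal Q$. On $\mathcal P$ at most one coordinate exceeds $a>1/2$, so $d<1-a$ there.

The range (2) is strictly larger than the hull. For $m=2$, the hull has vertices $(0,0),(1,0),(a,a),(0,1)$, whereas the region (2) has vertices $(0,0),(1,0),(1,a),(a,1),(0,1)$. We show in §4 that (1) fails if $d>1-a$. The boundary $d=1-a$ is not treated.

The main point is the proof. The argument in [8] has three stages.

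1. The cube $\mathcal Q$ is handled by a paraproduct decomposition, with separate low and high frequency estimates. This uses the Hausdorff–Young and Hölder inequalities in Lorentz spaces, a product estimate in Lorentz–Sobolev spaces, a maximal lemma from [10], and, for $p\le1$, the square function characterization of $H^p$.
2. The simplex $\mathcal P$ is handled by transposition. Invariance of the symbol class is proved by complex and real interpolation.
3. The hull follows by multilinear interpolation.

We need none of these tools. One algebraic identity replaces the frequency case analysis. We then prove one estimate, (7) below, for the form $\int T_\sigma\vec f\cdot f_0$, and Chebyshev's inequality gives every $p$ at once. The three classical inequalities that we quote are also used in [8].

Several devices have familiar sources.

- Kernel norms like that in Lemma 2 appear in [7]. Related embeddings of Lorentz–Sobolev spaces are studied by Seeger and Trebels [13].
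- Lemma 3 follows the usual Hölder proof of Young's inequality.
- Identity (4) is modelled on the formula for $\frac d{dt}\int\prod_je^{t\Delta}f_j$.
- The exceptional set argument goes back to Fefferman and Stein [4]. Its use with compactly supported bumps in multilinear forms follows Muscalu, Pipher, Tao and Thiele [12]; see also [2].

## 2. Tools

Write $\gamma_k=2^{kn}\gamma(2^k\cdot)$ for the dilates of a bump $\gamma$ on $\mathbb R^n$. Let $M$ be the centered Hardy–Littlewood maximal operator over balls, and let $M_rf=(M|f|^r)^{1/r}$. We use the following textbook facts [3, 5], for $1<t,u<\infty$.

- **Hardy–Littlewood.** $M$ is of weak type $(1,1)$ and bounded on $L^t$.
- **Fefferman–Stein.** $\|(Mf_k)_k\|_{L^t(\ell^u)}\lesssim\|(f_k)_k\|_{L^t(\ell^u)}$.
- **Littlewood–Paley.** If $\gamma\in C_c^\infty$ and $\int\gamma=0$, then $\|(\gamma_k*f)_k\|_{L^t(\ell^2)}\lesssim\|f\|_t$.

Fix a nonnegative $\phi\in C_c^\infty(\mathbb R^n)$ with integral $1$, supported in $|x|<1/(10\sqrt m)$. Then $\operatorname{Re}\widehat\phi(\eta)>0$ for $|\eta|\le2\sqrt m$. Define
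$$G_rf=M_r(Mf)+\sum_{\nu=1}^n\Big(\sum_{k\in\mathbb Z}\big[M_r\big((\partial_\nu\phi)_k*f\big)\big]^2\Big)^{1/2}.$$
The three facts, with the second applied in $L^{t/r}(\ell^{2/r})$, give
$$\|G_rf\|_t\lesssim\|f\|_t\qquad\text{if }1\le r<\min(t,2)\text{ and }t<\infty. \tag{3}$$

The Lorentz–Sobolev hypothesis enters only through the next lemma. In $\mathbb R^N$, let $S_0=\{|y|<1\}$ and $S_l=\{2^{l-1}\le|y|<2^l\}$ for $l\ge1$.

**Lemma 2.** *Let $1/2<1/q<a$ and $\chi\in C_c^\infty(\mathbb R^N)$. Then, uniformly in $k$,*
$$\sum_{l\ge0}2^{lN/q}\,\big\|(\chi\sigma_k)^\vee\big\|_{L^{q'}(S_l)}\lesssim A .$$

*Proof.* Let $g=(I-\Delta)^{s/2}\sigma_k$. For $i\in\mathbb Z$ put $E_i=\{2^i<|g|\le2^{i+1}\}$ and $g_i=g\mathbf 1_{E_i}$. By the definition of the Lorentz norm,
$$\sum_i2^i|E_i|^a\lesssim A.$$
Since $1/2<a<1$, it follows that $\sum_{i\ge0}\|g_i\|_1+\sum_{i<0}\|g_i\|_2<\infty$. Hence $g^\vee=\sum_ig_i^\vee$ almost everywhere.

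Write $\langle y\rangle=(1+4\pi^2|y|^2)^{1/2}$. We have $(\chi\sigma_k)^\vee=\chi^\vee*(\langle\cdot\rangle^{-s}g^\vee)$ and $\langle y-z\rangle^{-s}\lesssim\langle y\rangle^{-s}\langle z\rangle^s$. Therefore
$$|(\chi\sigma_k)^\vee(y)|\lesssim\langle y\rangle^{-s}\sum_ih_i(y),\qquad h_i=\big(\langle\cdot\rangle^s|\chi^\vee|\big)*|g_i^\vee| .$$
The first factor in this convolution is integrable. So $\|h_i\|_\infty\lesssim2^i|E_i|$ and, by Plancherel, $\|h_i\|_2\lesssim2^i|E_i|^{1/2}$. As $q'>2$, these bounds give $\|h_i\|_{q'}\lesssim2^i|E_i|^{1/q}$.

Put $V=2^{lN}$. Then $|S_l|\lesssim V$, and $\langle y\rangle^{-s}\lesssim V^{-a}$ on $S_l$. The contribution of $h_i$ to the $l$-th term is thus at most a constant times
$$2^iV^{1/q-a}\min\big(V^{1/q'}|E_i|,\ |E_i|^{1/q}\big)=2^i|E_i|^a\min\big((V|E_i|)^{1-a},\ (V|E_i|)^{1/q-a}\big).$$
(We discard the $i$ with $|E_i|=0$.) Since $1-a>0>1/q-a$, the sum over $l$ of the last minimum is bounded by two geometric series, uniformly in $|E_i|$. Now sum over $i$. ∎

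From now on $y=(y_1,\dots,y_m)\in\mathbb R^N$ and $y_0=0$.

**Lemma 3 (Young's inequality).** *Let $1<q<\infty$, let $\theta_0,\dots,\theta_m>0$ have sum $1/q'$, and put $1/q_j=1/q+\theta_j$. For nonnegative $K$ on $\mathbb R^N$ and $h_0,\dots,h_m$ on $\mathbb R^n$,*
$$\iint K(y)\prod_{j=0}^mh_j(x-y_j)\,dx\,dy\le\|K\|_{q'}\prod_{j=0}^m\|h_j\|_{q_j}.$$

*Proof.* Normalize all the norms on the right to be $1$, and let $H_j=h_j(x-y_j)^{q_j}$. The integrand equals
$$(H_0\cdots H_m)^{1/q}\prod_{j=0}^m\big(K^{q'}H_j\big)^{\theta_j}.$$
Each function in parentheses has integral $1$ in $(x,y)$, and the outer exponents add up to $1$. Apply Hölder's inequality. ∎

## 3. Proof of Theorem 1

By homogeneity we may assume $A=1$.

**Step 1: exponents.** We have $d<1-a$ by hypothesis, and clearly $d<1/p$. Choose $v$ with
$$d<1/v<\min(1-a,\,1/p),$$
and put $p_0=v'$. Then
$$\sum_{j=0}^m(1/p_j-a)_+=(1-1/v-a)+d<1-a .$$
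By continuity, this strict inequality survives when $a$ is replaced by a slightly smaller number $1/q>1/2$. So we can choose $\theta_j>(1/p_j-1/q)_+$ with $\theta_0+\dots+\theta_m=1/q'$. The exponents defined by $1/q_j=1/q+\theta_j$ satisfy
$$1<q_j<\min(p_j,2),\qquad\sum_{j=0}^m\frac n{q_j}=n+\frac Nq .$$
By (3), $G_{q_j}$ is bounded on $L^{p_j}$ for $0\le j\le m$.

**Step 2: an identity.** For $\xi\in\mathbb R^N$ put $\xi_0=-(\xi_1+\dots+\xi_m)$. Expanding $|\xi_0+\dots+\xi_m|^2=0$ gives
$$P(\xi):=2\pi^2\Big(\sum_{j=0}^m|\xi_j|^2\Big)\prod_{j=0}^m\widehat\phi(\xi_j)=\sum_{0\le i<j\le m}\ \sum_{\nu=1}^n\widehat{\partial_\nu\phi}(\xi_i)\,\widehat{\partial_\nu\phi}(\xi_j)\prod_{h\ne i,j}\widehat\phi(\xi_h). \tag{4}$$
On the annulus $1/2\le|\xi|\le2$ we have $|\xi_j|\le2\sqrt m$ for $0\le j\le m$, so $P$ does not vanish there. Choose $\chi\in C_c^\infty(\mathbb R^N)$ with $\chi P=1$ on this annulus. Then
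$$\sigma(\xi)=\sum_k(\chi\sigma_k)(2^{-k}\xi)\,P(2^{-k}\xi)\qquad(\xi\neq0).$$

Let $K_k$ be the inverse Fourier transform of $(\chi\sigma_k)(2^{-k}\cdot)$, and put $K_{k,l}=|K_k|\mathbf 1_{2^{-k}S_l}$. After rescaling, Lemma 2 reads
$$\sum_{l\ge0}2^{(l-k)N/q}\|K_{k,l}\|_{q'}\lesssim1. \tag{5}$$
In particular $K_k\in L^1$, by Hölder's inequality.

Let $f_0$ be bounded with compact support. Insert the formula for $\sigma$, and then (4), into
$$\int T_\sigma\vec f\cdot f_0=\int_{\mathbb R^N}\sigma(\xi)\prod_{j=0}^m\widehat{f_j}(\xi_j)\,d\xi .$$
All sums and integrals converge absolutely, because $\sigma$ is bounded and the dyadic annuli have bounded overlap. We find that $\int T_\sigma\vec f\cdot f_0$ is a sum of $n\binom{m+1}2$ expressions $\sum_k\Lambda_k$, where
$$\Lambda_k=\iint K_k(y)\prod_{j=0}^mf_{j,k}(x-y_j)\,dx\,dy .$$
In each expression, $f_{j,k}=(\partial_\nu\phi)_k*f_j$ for two fixed indices $j$, and $f_{j,k}=\phi_k*f_j$ for the others. Use Cauchy–Schwarz in $k$ on those two factors, and $|\phi_k*f_j|\lesssim Mf_j$ on the rest. This gives the pointwise bound
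$$\sum_k\prod_{j=0}^mM_{q_j}f_{j,k}\lesssim\prod_{j=0}^mG_{q_j}f_j. \tag{6}$$

**Step 3: the main estimate.** Let $\Omega\subset\mathbb R^n$ be measurable and let $\widetilde\Omega=\{M\mathbf 1_\Omega>2^{-n-1}\}$. We claim that, uniformly in $\Omega$,
$$\Big|\int T_\sigma\vec f\cdot f_0\Big|\lesssim\int_{\Omega^c}\prod_{j=0}^mG_{q_j}f_j\qquad\text{if }f_0=0\text{ on }\widetilde\Omega. \tag{7}$$

Fix $k\in\mathbb Z$ and $l\ge0$, and put $R=2^{l-k}$. Suppose $f_{0,k}(x)\ne0$. Since $\phi$ is supported in the unit ball, there is a point $x_0\notin\widetilde\Omega$ with $|x-x_0|<2^{-k}\le R$. Hence
$$|B(x,R)\cap\Omega|\le|B(x_0,2R)\cap\Omega|\le\tfrac12|B(x,R)| .$$
For such $x$ we therefore have $1\lesssim R^{-n}\int_{\Omega^c}\mathbf 1_{\{|x-z|<R\}}\,dz$.

Insert this bound in the integral below. If $|x-z|<R$ and $K_{k,l}(y)\ne0$, then all the points $x-y_j$ lie in $B(z,2R)$. So Lemma 3 gives
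$$
\begin{aligned}
\iint K_{k,l}(y)\prod_{j=0}^m|f_{j,k}(x-y_j)|\,dx\,dy
&\lesssim R^{-n}\|K_{k,l}\|_{q'}\int_{\Omega^c}\prod_{j=0}^m\|f_{j,k}\|_{L^{q_j}(B(z,2R))}\,dz\\
&\lesssim R^{N/q}\|K_{k,l}\|_{q'}\int_{\Omega^c}\prod_{j=0}^mM_{q_j}f_{j,k}(z)\,dz,
\end{aligned}
$$
where we used $\sum_jn/q_j=n+N/q$. Sum over $l$ using (5), and then over $k$ using (6). This proves (7).

**Step 4: conclusion.** Put $F=\prod_{j=1}^mG_{q_j}f_j$. For $\lambda>0$ take $\Omega=\{F>\lambda\}$. Since $G_{q_0}$ is bounded on $L^{v'}$, the right side of (7) is $\lesssim\|F\|_{L^v(\Omega^c)}\|f_0\|_{v'}$. By duality,
$$\int_{\widetilde\Omega^{\,c}}|T_\sigma\vec f|^v\lesssim\int_{\{F\le\lambda\}}F^v .$$
The weak type inequality for $M$ gives $|\widetilde\Omega|\lesssim|\Omega|$. Hence, by Chebyshev's inequality,
$$|\{|T_\sigma\vec f|>\lambda\}|\lesssim|\{F>\lambda\}|+\lambda^{-v}\int_{\{F\le\lambda\}}F^v .$$
Multiply by $\lambda^{p-1}$ and integrate over $\lambda>0$. Since $v>p$, we have $F^v\int_F^\infty\lambda^{p-v-1}d\lambda=F^p/(v-p)$ wherever $0<F<\infty$. Therefore
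$$\|T_\sigma\vec f\|_p\lesssim\|F\|_p\le\prod_{j=1}^m\|G_{q_j}f_j\|_{p_j}\lesssim\prod_{j=1}^m\|f_j\|_{p_j}.$$
This proves Theorem 1. ∎

## 4. Sharpness

This section is not needed for Theorem 1. Fix $\xi^*\in\mathbb R^N$ with $|\xi^*|=1$, and write $\eta=\xi-\xi^*$. The symbols below are supported in $|\eta|\le1/10$, so $\sigma_k=0$ unless $|k|\le1$.

The first example is of the type used for Sobolev conditions in [6] and [2].

**Proposition 4.** *If (1) holds for all $\sigma$, then $d\le1-a$.*

*Proof.* We may assume that $1/p_j>a$ exactly when $j\le\mu$, where $\mu\ge1$. Let $\delta=1/(20m)$. Take $b\in C_c^\infty(B(0,\delta))$ with $\int b=1$, and $\beta\in C_c^\infty(\mathbb R^n)$ equal to $1$ on $B(0,m\delta)$. For $R\ge1$ put
$$\sigma(\xi)=b\big(R(\eta_1+\dots+\eta_\mu)\big)\prod_{j=2}^\mu b(\eta_j)\prod_{j>\mu}b(R\eta_j).$$
Let $\widehat{f_j}(\xi_j)=\beta(\eta_j)$ for $j\le\mu$, and $\widehat{f_j}(\xi_j)=\beta(R\eta_j)$ for $j>\mu$. Then $\prod_j\widehat{f_j}(\xi_j)=1$ on the support of $\sigma$, so $|T_\sigma\vec f(x)|=|R^{-n}b^\vee(x/R)|^{m-\mu+1}$. Consequently
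$$\|T_\sigma\vec f\|_p\Big/\prod_j\|f_j\|_{p_j}\approx R^{\,n(1/p_1+\dots+1/p_\mu-1)} .$$

We have $|\partial^\alpha\sigma_k|\lesssim R^{|\alpha|}$, and the support of $\sigma_k$ has measure $\lesssim W:=R^{-n(m-\mu+1)}$. Let $g=(I-\Delta)^{s/2}\sigma_k$. The standard convexity inequality for Sobolev norms [1, Chapter 6] gives
$$\|g\|_t\lesssim\|\sigma_k\|_t^{1-s/(2N)}\,\|(I-\Delta)^N\sigma_k\|_t^{s/(2N)}\lesssim R^sW^{1/t}\qquad(1<t<\infty).$$
Thus $|\{|g|>\lambda\}|\lesssim W(R^s/\lambda)^t$. Use this with some $t\in(1,1/a)$ for $\lambda\le R^s$, and with $t=2$ for $\lambda>R^s$. We obtain $A\lesssim R^sW^a=R^{na(\mu-1)}$.

Letting $R\to\infty$ in (1) gives $\sum_{j\le\mu}1/p_j-1\le a(\mu-1)$, which is $d\le1-a$. ∎

Grafakos and Park also showed that the Lorentz indices cannot be improved [8, Theorem 1.2]. For completeness, here is one example that covers both parts of that result.

**Proposition 5.** *Let $0<s<N$, $0<p<\infty$, $0<p_j\le\infty$ and $1/p=\sum_j1/p_j$. Suppose that either $0<r<N/s$ and $0<u\le\infty$, or $r=N/s$ and $u>1$. Let $b\in C_c^\infty(\mathbb R^N)$ be nonnegative, supported in $B(0,1/10)$, and equal to $1$ near $0$. Then the integrable symbol*
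$$\sigma(\xi)=\sum_{l\ge1}l^{-1}b(2^l\eta)$$
*satisfies $\sup_k\|\sigma_k\|_{L_s^{r,u}}<\infty$, but $T_\sigma$ is not bounded from $L^{p_1}\times\dots\times L^{p_m}$ to $L^p$. The partial sums are smooth symbols with uniformly bounded Lorentz–Sobolev norms whose operator norms tend to infinity.*

*Proof.* Fix $|k|\le1$. Put $\rho=|\xi-2^{-k}\xi^*|$ and $b_l(\xi)=b(2^l(2^k\xi-\xi^*))\psi(\xi)$. For every $L>0$,
$$|(I-\Delta)^{s/2}b_l|\lesssim2^{ls}(1+2^l\rho)^{-N-s}(1+\rho)^{-L}.$$
For $\rho\le2^{-l}$ this follows by Fourier inversion. For $\rho>2^{-l}$ it follows from the standard bound $C_L|z|^{-N-s}(1+|z|)^{-L}$ for the kernel of $(I-\Delta)^{s/2}$ away from the origin. Summing with the weights $1/l$, and splitting the sum at $2^l\approx1/\rho$, gives
$$|(I-\Delta)^{s/2}\sigma_k|\lesssim\frac{\rho^{-s}(1+\rho)^{-L}}{\log(e+1/\rho)} .$$
The same bound holds for all partial sums. For large $L$, the right side belongs to $L^{r,u}$.

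Now take a nonnegative $\beta\in C_c^\infty(\mathbb R^n)$ with integral $1$, supported in the unit ball. Put $\widehat{f_j}(\xi_j)=R^n\beta(R\eta_j)$, so that $\prod_j\|f_j\|_{p_j}\approx R^{n/p}$. For $|x|\le R/(6m)$ we have $\cos(2\pi x\cdot\sum_j\eta_j)\ge1/2$ on the support of $\prod_j\widehat{f_j}(\xi_j)$. For these $x$,
$$|T_\sigma\vec f(x)|\ge\tfrac12\inf_{|\eta|\le\sqrt m/R}\sigma .$$
Letting $R\to\infty$ shows that $T_\sigma$ is unbounded. The same test shows that the $J$-th partial sum has operator norm $\gtrsim\sum_{l\le J}1/l$. ∎
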